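\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\id}{\,\mathrm{d}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}

\title{D'Atri spaces and the rigidity of closed aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

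\begin{document}
\begin{abstract}
D'Atri spaces are conjectured to be locally homogeneous. We prove several of the global predictions of this conjecture in every dimension, with no assumption on the sign of the curvature or on conjugate points. A closed D'Atri space is locally symmetric if it has the homotopy type of a closed manifold of nonpositive curvature, or if it is aspherical and has non-zero Euler characteristic. A closed simply connected D'Atri space has zero topological entropy and is rationally elliptic. For any complete simply connected D'Atri space, the finitely generated subgroups of the component group of the isometry group are virtually nilpotent. The proofs rest on a local theorem: along the geodesics issuing from a point of a D'Atri space, all curvature invariants are algebraic over a ring of exponential polynomials.
\end{abstract}
\maketitle

\section{Introduction}

J.~E.~D'Atri and H.~K.~Nickerson \cite{DN} began the study of Riemannian manifolds whose local geodesic symmetries preserve the volume. These manifolds, now called D'Atri spaces, include the naturally reductive spaces and the harmonic manifolds. The central problem about them is the conjecture that they are locally homogeneous, see the survey \cite{KPV}. O.~Kowalski \cite{Kowalski} proved it in dimension $3$. In arbitrary dimension, the evidence consists of integral quantities that do not depend on the position. P.~G\"unther and F.~Pr\"ufer \cite{GP} showed that small balls of equal radius have equal volume. B.~Csik\'os, A.~Elnashar, and M.~Horv\'ath \cite{CEH} characterized D'Atri spaces by the total scalar curvature of geodesic hemispheres, and proposed the total scalar curvature of spheres as a further test of the conjecture.

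Rigidity theorems are known under additional assumptions on the metric. Closed harmonic manifolds are locally symmetric, by Z.~I.~Szab\'o \cite{Szabo1} if the fundamental group is finite, and by a recent theorem of X.~Wan \cite{Wan} in general. J.~Heber \cite{Heber} classified the homogeneous harmonic manifolds. G.~Knieper, J.~H.~Park, and N.~Peyerimhoff \cite{KPP} proved that a closed rank one D'Atri space without conjugate points and with continuous horospherical mean curvature is locally symmetric. A general D'Atri space need not be Einstein, and it may have conjugate points even if it is aspherical, as the Heisenberg nilmanifolds show.

In this paper we derive homogeneity from the D'Atri condition and the \emph{topology} of the manifold alone. Our main result, Theorem \ref{thm:aspherical}, states that a closed aspherical D'Atri space is locally symmetric if and only if its fundamental group has a subgroup of finite index of the form $\ZZ^k\times\Gamma'$, where $k\geq0$ and $\Gamma'$ has no non-trivial abelian normal subgroup. This proves the conjecture for every closed manifold that is homotopy equivalent to a closed manifold of nonpositive curvature, and for every closed aspherical manifold with non-zero Euler characteristic. For instance, each D'Atri metric on a torus is flat, and each D'Atri metric on a closed hyperbolic manifold has constant curvature.

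At the other end of the range of fundamental groups, Theorem \ref{thm:elliptic} says that the geodesic flow of a closed simply connected D'Atri space has zero topological entropy, and that the manifold is rationally elliptic, as closed simply connected homogeneous spaces are. Thus, a quintic threefold has no D'Atri metric, although it has Ricci-flat ones.

The isometry group $G$ of a homogeneous space has finitely many components. Theorem \ref{thm:components} gives a weak form of this property for all complete simply connected D'Atri spaces: every finitely generated subgroup of $G/G^0$ is virtually nilpotent. A large group of deck transformations therefore forces the existence of many Killing fields. We do not settle the full conjecture, and the following special case of it is left open. A positive answer would prove the conjecture for the remaining closed aspherical manifolds, such as nilmanifolds.

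\begin{question}
Is $G/G^0$ finite for the universal cover of every closed D'Atri space?
\end{question}

All these results come from Theorem \ref{thm:algebraic}. Y.~Nikolayevsky \cite{Nik}, extending an argument of Szab\'o \cite{Szabo1}, showed that the density function of a harmonic manifold is an exponential polynomial, and his proof works along each geodesic of a D'Atri space. The new point is that not only the determinant of the metric in normal coordinates is controlled. The whole metric tensor, together with all its derivatives, is \emph{algebraic} over a ring of exponential polynomials. A related use of determinants, to identify the Hessians of Busemann functions on harmonic manifolds, can be found in \cite[\S4.2]{Wan}. In the applications we borrow three further ideas: the construction of local isometries along stable manifolds from Y.~Benoist, P.~Foulon, and F.~Labourie \cite{BFL}, the warped product splitting from B.~Farb and S.~Weinberger \cite{FW}, and the use of the maximum principle from J.~Cheeger and D.~Gromoll \cite{CG}.

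\section{Notations}\label{sec:notations}

Throughout, $M$ is a connected Riemannian manifold of dimension $n\geq2$ with curvature tensor $R$ and unit sphere bundle $SM$. We write $\gamma_{\bv}$ for the geodesic with initial velocity $\bv\in TM$, and $\Phi^t\bv=\gamma_{\bv}'(t)$ for the geodesic flow. A manifold is \emph{closed} if it is compact without boundary, and \emph{aspherical} if its universal cover is contractible. We put $N=\binom{2n}{n}$.

Let $R_{\bv}(t)$ be the $n\times n$ matrix of $R(\,\cdot\,,\gamma_{\bv}')\gamma_{\bv}'$ in a parallel orthonormal frame along $\gamma_{\bv}$, and define $J_{\bv}(s,t)$ by
\[
\partial_t^2J_{\bv}+R_{\bv}(t)J_{\bv}=0,\qquad J_{\bv}(s,s)=0,\qquad \partial_tJ_{\bv}(s,s)=I.
\]
Set $f(\bv,t)=\det J_{\bv}(0,t)$. Then $f(\bv,t)=t^n\theta(t\bv)$, where $\theta$ is the volume density function, that is, the signed Jacobian of the exponential map. The manifold is a \emph{D'Atri space} if $\theta$ is even near the zero section. Such a space is real analytic \cite[Ch.~2, Thm.~1.1]{Szabo2}, and its density $\theta$ is invariant under the geodesic flow, see \cite[Thm.~7]{CH}. Consequently,
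\begin{equation}\label{eq:stationary}
\det J_{\bv}(s,t)=f(\bv,t-s),\qquad f(\bv,-t)=(-1)^nf(\bv,t)
\end{equation}
for small $s$ and $t$, and for all $s$ and $t$ if $M$ is complete.

For complete $M$, we denote by $\tilde M$ the universal cover, by $G$ the isometry group of $\tilde M$, by $G^0$ and $\mathfrak g$ the identity component and the Lie algebra of $G$, and by $\Gamma\subset G$ the group of deck transformations. The action of $G$ on $\tilde M$ is proper.

A \emph{curvature invariant} is a function on $TM$ which is a polynomial in complete contractions of tensor products of $\bv,R,\nabla R,\nabla^2R,\dots$ It is \emph{scalar} if $\bv$ does not occur in it. If $M$ is complete and analytic, then
\begin{equation}\label{eq:separation}
\text{the curvature invariants separate the $G$-orbits in $T\tilde M$,}
\end{equation}
and so the scalar ones separate the $G$-orbits in $\tilde M$. Indeed, suppose that all invariants agree at $\bv$ and $\bw$. By Weyl's theorem on orthogonal invariants, for each $j$ there is a linear isometry taking $\bv$ to $\bw$ and preserving $R,\dots,\nabla^jR$. By compactness of $\mathrm O(n)$, one linear isometry works for all $j$, and it extends to an isometry of $\tilde M$ by \cite[Ch.~VI, \S\S6--7]{KN}.

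An \emph{exponential polynomial} is a linear combination of functions $t^me^{\lambda t}$ with $\lambda\in\mathbb C$ and integers $m\geq 0$. A \emph{trigonometric polynomial} is a linear combination of functions $e^{i\omega t}$ with arbitrary $\omega\in\RR$. A non-zero trigonometric polynomial does not tend to $0$ as $t\to\infty$, since its mean square is positive.

\section{D'Atri spaces and exponential polynomials}

Let $M$ be a D'Atri space. Fix $p\in M$ and identify $T_pM$ with $\RR^n$ by an orthonormal basis. We shall work with the polynomial ring $\RR[\bv]=\RR[v_1,\dots,v_n]$, its fraction field $\mathsf k=\RR(\bv)$, and the field $\mathsf K=\mathsf k((t))$ of formal Laurent series. The field $\mathsf K$ is formally real: a sum of squares in $\mathsf K$ vanishes only if each term does.

Let $U$ and $V$ be the matrix solutions of the Jacobi equation along $\gamma_{\bv}$ with $U(0)=V'(0)=I$ and $U'(0)=V(0)=0$, and put $L=U^{-1}V$. The Taylor coefficients of $R_{\bv}(t)$ at $t=0$ are polynomials in $\bv$, so we may regard $f$ and the entries of $U$, $V$, and $L$ as elements of $\RR[\bv][[t]]\subset\mathsf K$. The Wronskian identities $U^TU'=U'^TU$ and $U^TV'-U'^TV=I$ give
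\begin{equation}\label{eq:Lprime}
L'=(U^TU)^{-1}.
\end{equation}
In particular, $L$ is symmetric. Checking the initial conditions at $t=s$, we obtain
\begin{equation}\label{eq:twopoint}
J_{\bv}(s,t)=U(t)\big(L(t)-L(s)\big)U(s)^T=V(t)U(s)^T-U(t)V(s)^T.
\end{equation}

\begin{definition}
Let $\mathcal E$ be the set of those $c\in\RR[\bv][[t]]$ for which $c,\partial_tc,\partial_t^2c,\dots$ span a finite dimensional vector space over $\mathsf k$.
\end{definition}

\begin{lemma}\label{lem:ring}
The set $\mathcal E$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is a ring containing $\RR[\bv,t]$, and it is closed under $\partial_t$ and $\partial_i=\partial/\partial v_i$.
\item Each $c\in\mathcal E$ satisfies an equation $Q(\bv,\partial_t)c=0$, where $Q\in\RR[\bv][\lambda]$ is monic in $\lambda$. Hence $c$ is an analytic function on $\RR^n\times\RR$, and $c(\bv,\cdot)$ is an exponential polynomial for every $\bv$.
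\item We have $f\in\mathcal E$. For each $\bv$, the function $f(\bv,\cdot)$ solves a homogeneous linear differential equation with constant coefficients of order at most $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), only the closedness under $\partial_i$ needs an argument. If $Qc=0$ for a non-zero $Q\in\mathsf k[\partial_t]$, then $Q\partial_ic=-(\partial_iQ)c$, so $Q^2\partial_ic=0$.

Suppose that this $Q$ has order $m$. It annihilates the $\RR[\bv]$-module generated by the series $\partial_t^jc$. Taking the first $m$ Taylor coefficients therefore embeds this module into $\RR[\bv]^m$, and the module is finitely generated. Thus, some $\partial_t^jc$ is an $\RR[\bv]$-linear combination of lower derivatives, which proves (ii).

By \eqref{eq:stationary}, \eqref{eq:twopoint}, and the Cauchy--Binet formula, $f(\bv,t-s)$ is a linear combination of the $N$ maximal minors of the matrix $(V(t)\ \,U(t))$ with coefficients in $\RR[\bv][[s]]$. Differentiating with respect to $s$ at $s=0$, we see that all the $\partial_t^jf$ are $\RR[\bv]$-linear combinations of these $N$ minors. This gives (iii).
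\end{proof}

The next lemma is the key step, and it is where the positive definiteness of the metric enters. Denote by $\mathsf F\subset\mathsf K$ the fraction field of $\mathcal E$. Note that $\mathsf k\subset\mathsf F$.

\begin{lemma}\label{lem:key}
The entries of $L$ are algebraic over $\mathsf F$.
\end{lemma}

\begin{proof}
In characteristic $0$, for each element of $\mathsf K$ transcendental over $\mathsf F$ there is a derivation of $\mathsf K$ which vanishes on $\mathsf F$ but not on that element. So let $\delta\colon\mathsf K\to\mathsf K$ be a derivation vanishing on $\mathsf F$. We have to show that $\delta L=0$.

Put $\mu=\det U$. Equations \eqref{eq:stationary} and \eqref{eq:twopoint} yield the identity
\begin{equation}\label{eq:formal}
\mu(t)\det\big(L(t)-L(s)\big)=\frac{f(\bv,t-s)}{\mu(s)}
\end{equation}
in $\mathsf K[[s]]$. Its right hand side belongs to $\mathsf F[[s]]$. Let $Y$ be a matrix of indeterminates. Applying $\delta$ to the coefficients of the polynomial $\mu\det(L-Y)\in\mathsf K[Y]$, we get the polynomial
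\[
\Pi(Y)=(\delta\mu)\det(L-Y)+\mu\tr\big(\adj(L-Y)\,\delta L\big),
\]
where $\adj$ denotes the adjugate matrix. As the entries of $L(s)$ lie in $\mathsf k[[s]]$, applying $\delta$ to \eqref{eq:formal} coefficientwise shows that $\Pi(L(s))=0$.

Write $\Pi=\sum_j\kappa_j\Pi_j$, where $\Pi_j\in\mathsf k[Y]$ and the elements $\kappa_j\in\mathsf K$ are linearly independent over $\mathsf k$. Comparing the coefficients of the powers of $s$, we find that $\Pi_j(L(s))=0$ for each $j$. After renaming $s$ to $t$, this means that $\Pi_j(L)=0$ in $\mathsf K$.

Let $D$ be any derivation of $\mathsf K$ vanishing on $\mathsf k$. The map $e^{\varepsilon D}\colon\mathsf K\to\mathsf K[[\varepsilon]]$ is a homomorphism of $\mathsf k$-algebras. Hence $\Pi_j(e^{\varepsilon D}L)=0$ for each $j$, and so $\Pi(e^{\varepsilon D}L)=0$. Since $L-e^{\varepsilon D}L=-\varepsilon DL+O(\varepsilon^2)$, the coefficient of $\varepsilon^{n-1}$ in the last equation gives
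\[
\tr\big(\adj(DL)\,\delta L\big)=0.
\]
Choosing $D=\partial_t+x\delta$ with $x\in\RR$, we see that the polynomial $x\mapsto\det(L'+x\,\delta L)$ has zero derivative. By \eqref{eq:Lprime}, the symmetric matrix $B=U(\delta L)U^T$ satisfies $\det(I+xB)\equiv1$. It is therefore nilpotent, and $\sum_{i,j}B_{ij}^2=\tr B^2=0$. As $\mathsf K$ is formally real, $B=0$ and $\delta L=0$.
\end{proof}

We can now pass from Jacobi fields to arbitrary curvature invariants.

\begin{theorem}\label{thm:algebraic}
Let $\varphi$ be a curvature invariant of a D'Atri space $M$, and let $p\in M$. Then there are $c_0,\dots,c_d\in\mathcal E$, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_{j=0}^dc_j(\bv,t)\,\varphi(\Phi^t\bv)^j=0
\end{equation}
whenever $\bv\in T_pM$ and $\Phi^t\bv$ is defined. Moreover, for each fixed $\bv$, the function $t\mapsto\varphi(\Phi^t\bv)$ satisfies a non-trivial polynomial equation whose coefficients are exponential polynomials.
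\end{theorem}

\begin{proof}
Let $\bar{\mathsf F}$ be the field of those elements of $\mathsf K$ that are algebraic over $\mathsf F$. The derivations $\partial_t$ and $\partial_i$ preserve $\mathsf F$, hence also $\bar{\mathsf F}$. By Lemma \ref{lem:key} and \eqref{eq:Lprime}, the entries of $V^TV=L(L')^{-1}L$ lie in $\bar{\mathsf F}$. The components $g_{ij}$ of the metric in normal coordinates at $p$ satisfy
\[
g_{ij}(t\bv)=t^{-2}(V^TV)_{ij},\qquad(\partial^\alpha g_{ij})(t\bv)=t^{-|\alpha|}\,\partial_{\bv}^\alpha\big(g_{ij}(t\bv)\big)
\]
for every multi-index $\alpha$, so all these series belong to $\bar{\mathsf F}$. In normal coordinates, $\Phi^t\bv$ is the vector $\bv$ at the point $t\bv$. Thus, $\varphi(\Phi^t\bv)$ is a rational expression in $\bv$ and the series above, and it belongs to $\bar{\mathsf F}$ as well. Clearing denominators gives \eqref{eq:relation} as an identity of power series, and then, by analyticity, as an identity of functions.

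For a fixed $\bv_0$, choose a multi-index $\alpha$ of minimal length such that some $(\partial_{\bv}^\alpha c_j)(\bv_0,\cdot)$ is not identically zero. Applying $\partial_{\bv}^\alpha$ to \eqref{eq:relation} at $\bv_0$, we get $\sum_j(\partial_{\bv}^\alpha c_j)(\bv_0,t)\,\varphi(\Phi^t\bv_0)^j=0$. The coefficients are exponential polynomials by Lemma \ref{lem:ring}.
\end{proof}

\section{D'Atri spaces and the components of the isometry group}

Equation \eqref{eq:relation} limits the number of times that the geometry at $p$ can be repeated within a given distance from $p$. To make this precise, we use the o-minimality of the structure $\RR_{\mathrm{an},\exp}$ \cite{DM}. The semialgebraic functions, the real exponential function, and the restrictions of sine and cosine to $[0,2\pi]$ are definable in this structure.

\begin{lemma}\label{lem:count}
Let $c_0,\dots,c_d\in\mathcal E$ and $t_0>0$ be such that not all $c_j(\cdot,t_0)$ vanish identically. If $u\colon\RR^n\to\RR$ is continuous and $\sum_jc_j(\bv,t_0)u(\bv)^j\equiv0$, then the number of connected components of
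\[
O_T=\{\bv\in\RR^n\mid\|\bv\|<T,\ u(\bv)<1\}
\]
is bounded by a polynomial in $T$.
\end{lemma}

\begin{proof}
Choose a monic $Q\in\RR[\bv][\lambda]$, say of degree $m$, such that $Q(\bv,\partial_t)$ annihilates all the $c_j$. List the roots $\lambda_1(\bv),\dots,\lambda_m(\bv)$ of $Q(\bv,\cdot)$ with multiplicity, in the lexicographic order of their real and imaginary parts. They are semialgebraic functions of $\bv$. Since $Q$ is monic, they are bounded by a polynomial in $\|\bv\|$. Write $t_0\lambda_l=a_l+i\omega_l$. The initial values of the $c_j$ and their derivatives at $t=0$ are polynomials in $\bv$. Solving the differential equation separately for each pattern of coincidences among the roots, we obtain
\[
c_j(\bv,t_0)=\sum_{l=1}^mh_{jl}(\bv)\,e^{a_l(\bv)}e^{i\omega_l(\bv)}
\]
with complex valued semialgebraic functions $h_{jl}$.

For $z\in\RR^m$, let $E_z$ be the set of those $\bv$ for which $0\leq\omega_l(\bv)-z_l<2\pi$ for all $l$. For $\bv\in E_z$, put
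\[
\hat c_j(z,\bv)=\operatorname{Re}\sum_{l=1}^mh_{jl}(\bv)\,e^{a_l(\bv)}e^{i(\omega_l(\bv)-z_l)}.
\]
Let $Z$ be the set of all $(z,T,\bv,y)\in\RR^m\times\RR\times\RR^n\times\RR$ such that $\bv\in E_z$, $\|\bv\|<T$, the numbers $\hat c_j(z,\bv)$ are not all zero, and $\sum_j\hat c_j(z,\bv)y^j=0$. This set is definable in $\RR_{\mathrm{an},\exp}$. Take a cylindrical cell decomposition compatible with $Z$ and with the half-space $\{y<1\}$, and let $C$ be the number of its cells. For each fixed $(z,T)$, it induces cell decompositions of $\RR^n\times\RR$ and of $\RR^n$ with at most $C$ cells \cite[Ch.~3]{Dries}.

Suppose now that $z\in(2\pi\ZZ)^m$, so that $\hat c_j(z,\bv)=c_j(\bv,t_0)$ on $E_z$. Let $\mathcal D\subset\RR^n$ be the set where not all $c_j(\cdot,t_0)$ vanish. It is open and dense by analyticity. The slice of $Z$ at $(z,T)$ projects with finite fibers onto $\mathcal D\cap E_z\cap\{\|\bv\|<T\}$. Over each cell in this projection, the slice is a finite disjoint union of graphs of continuous functions, each graph lying in $\{y<1\}$ or in its complement. The cell is connected and $u$ is continuous, so $u$ coincides on the cell with one of these functions. Consequently, $O_T\cap\mathcal D\cap E_z$ is a union of at most $C$ cells.

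The sets $E_z$ with $z\in(2\pi\ZZ)^m$ cover $\RR^n$, and only polynomially many of them meet the ball of radius $T$. As every component of the open set $O_T$ meets $\mathcal D$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:components}
If $G$ is the isometry group of a complete simply connected D'Atri space $M$, then every finitely generated subgroup of $G/G^0$ is virtually nilpotent.
\end{theorem}

\begin{proof}
Fix $p\in M$. The orbit $Gp$ is a closed embedded submanifold, and its components are the sets $gG^0p$. The stabilizer of $p$ is compact, so the map $gG^0\mapsto gG^0p$ has finite fibers of equal size. We may thus assume that $Gp$ is disconnected. Since $G$ is transitive on $Gp$, there is an $r>0$ such that distinct components are at distance at least $3r$.

The set $\Sigma=\{q\mid d(q,Gp)=r\}$ is compact modulo $G$ and disjoint from $Gp$. By \eqref{eq:separation}, there are finitely many scalar curvature invariants $\varphi_j$ such that $\varphi=\sum_j(\varphi_j-\varphi_j(p))^2$ is at least $1$ on $\Sigma$. The invariant $\varphi$ vanishes on $Gp$, and every path joining two components of $Gp$ meets $\Sigma$. Hence distinct components of $Gp$ lie in distinct components of $\{\varphi<1\}$.

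By Theorem \ref{thm:algebraic}, Lemma \ref{lem:count} applies to $u(\bv)=\varphi(\exp_p(t_0\bv))$ for a suitable $t_0>0$. A component of $Gp$ at distance less than $t_0T$ from $p$ contains a point $\exp_p(t_0\bv)$ with $\bv\in O_T$, and different components give rise to different components of $O_T$. So the number of components of $Gp$ within distance $T$ of $p$ grows at most polynomially in $T$.

A word of length $m$ in finitely many given elements of $G$ moves $p$ by $O(m)$. Therefore, the finitely generated subgroups of $G/G^0$ have polynomial growth, and they are virtually nilpotent by Gromov's theorem \cite{Gromov}.
\end{proof}

To draw conclusions for closed manifolds, fix a Levi subalgebra of $\mathfrak g$. Let $\mathfrak s$ be the sum of its noncompact simple ideals, and let $\mathfrak r$ be the sum of its compact simple ideals and the solvable radical of $\mathfrak g$. Then $\mathfrak r$ is a characteristic ideal and $\mathfrak g/\mathfrak r\cong\mathfrak s$, so the adjoint representation induces a homomorphism
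\[
\psi\colon G\to\Aut(\mathfrak s).
\]

\begin{corollary}\label{cor:group}
Let $M=\Gamma\backslash\tilde M$ be a closed D'Atri space.
\begin{enumerate}[label=(\roman*)]
\item The group $\psi(\Gamma)$ is a cocompact lattice in $\Aut(\mathfrak s)$, and $\Gamma\cap\ker\psi$ is virtually solvable.
\item If all finite covers of $M$ have first Betti number $0$, then $G^0$ acts cocompactly on $\tilde M$. If, in addition, $M$ is aspherical, then $M$ is locally homogeneous.
\end{enumerate}
\end{corollary}

\begin{proof}
As $G^0$ is open in $G$, the normal subgroup $\Gamma_0=\Gamma\cap G^0$ of $\Gamma$ is a cocompact lattice in $G^0$. The quotient $\Gamma/\Gamma_0$ is virtually nilpotent by Theorem \ref{thm:components}.

Let $G_{\mathfrak r}$ be the closed connected subgroup with Lie algebra $\mathfrak r$. Every lattice of $G^0$ meets $G_{\mathfrak r}$ in a lattice and projects to a lattice of $G^0/G_{\mathfrak r}$, see \cite{Geng}. In a connected semisimple group without compact factors, a lattice has discrete normalizer and projects to a lattice of the adjoint group \cite[Ch.~V]{Raghunathan}. Since $\Aut(\mathfrak s)$ has finitely many components, $\psi(\Gamma_0)$ is a cocompact lattice in it, and so is $\psi(\Gamma)$, which normalizes $\psi(\Gamma_0)$.

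The group $\Gamma_0\cap\ker\psi$ is amenable, since its quotient by the discrete subgroup $\Gamma_0\cap G_{\mathfrak r}$ of the amenable group $G_{\mathfrak r}$ is abelian. It is linear modulo a central subgroup, hence virtually solvable by the Tits alternative. The quotient of $\Gamma\cap\ker\psi$ by this group embeds into $\Gamma/\Gamma_0$. As the class of virtually solvable groups is closed under extensions, (i) follows.

An infinite finitely generated virtually nilpotent group has a subgroup of finite index which maps onto $\ZZ$. Under the assumption of (ii), $\Gamma/\Gamma_0$ is therefore finite, and $\Gamma_0$ acts cocompactly on $\tilde M$. Suppose that $M$ is aspherical, and let $K$ be a maximal compact subgroup of $G^0$. Then $\Gamma_0\backslash\tilde M$ and $\Gamma_0\backslash G^0/K$ are closed aspherical manifolds with the same fundamental group, so $\dim G^0/K=n$. The stabilizers in $G^0$ being compact, every $G^0$-orbit is open, and $G^0$ is transitive.
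\end{proof}

\section{Closed D'Atri spaces and the entropy of the geodesic flow}

In this section, $M$ is a closed D'Atri space. We call $\bv\in SM$ \emph{recurrent} if $\Phi^{t_m}\bv\to\bv$ for some sequence $t_m\to+\infty$.

\begin{lemma}\label{lem:asymptotic}
If $\bv,\bw\in SM$ are recurrent and $d(\Phi^t\bv,\Phi^t\bw)\to0$ as $t\to+\infty$, then $\varphi(\bv)=\varphi(\bw)$ for every curvature invariant $\varphi$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:algebraic}, the bounded function $u(t)=\varphi(\Phi^t\bv)$ satisfies an equation $\sum_jc_ju^j=0$ with exponential polynomials $c_j$, not all zero. Factoring out the largest order of growth occurring in them, we can write $c_j(t)=t^be^{at}(q_j(t)+o(1))$ as $t\to+\infty$, where the $q_j$ are trigonometric polynomials, not all zero. Thus, $\sum_jq_j(t)u(t)^j\to0$.

Choose $t_m\to+\infty$ with $\Phi^{t_m}\bv\to\bv$, such that $e^{i\omega t_m}$ converges for every frequency $\omega$ of the $q_j$. Then $u(t+t_m)\to u(t)$, and $q_j(t+t_m)$ tends to a trigonometric polynomial $\tilde q_j(t)$ whose coefficients have the same moduli as those of $q_j$. We get the non-trivial equation $\sum_j\tilde q_ju^j=0$. In other words, as an element of the field of meromorphic functions on $\RR$, the function $u$ is algebraic over the ring of trigonometric polynomials.

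The same holds for $\varphi(\Phi^t\bw)$, and hence for $y(t)=\varphi(\Phi^t\bv)-\varphi(\Phi^t\bw)$. If $y\not\equiv0$, then $y$ satisfies an equation $r_0+r_1y+\dots+r_dy^d=0$ with trigonometric polynomials $r_j$ and $r_0\not\equiv0$. But $y(t)\to0$ forces $r_0(t)\to0$, a contradiction.
\end{proof}

With the next section in mind, we state the following lemma for totally geodesic submanifolds. The case $P=M$ is allowed.

\begin{lemma}\label{lem:exponents}
Let $P\subseteq M$ be a closed connected totally geodesic submanifold, let $\tilde P$ be a component of its preimage in $\tilde M$, and let $\Gamma_P\subseteq\Gamma$ be the stabilizer of $\tilde P$. Assume that for $g\in\Gamma_P$, the norm of $\Ad g$ on $\mathfrak g$ is bounded by a polynomial in the word length of $g$ in $\Gamma_P$. Then all Lyapunov exponents of the geodesic flow of $P$ vanish almost everywhere with respect to the Liouville measure of $SP$.
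\end{lemma}

\begin{proof}
Let $E^s(\bv)\subset T_{\bv}SP$ be the sum of the Oseledets subspaces with negative exponents. By Pesin theory \cite{Pesin,LY}, through almost every $\bv$ there is a stable manifold $W^s(\bv)$, which is tangent to $E^s(\bv)$ and consists of vectors forward asymptotic to $\bv$, and the Liouville measure has absolutely continuous conditional measures on the stable manifolds. Together with the Poincar\'e recurrence theorem, this shows that almost every $\bv$ is recurrent and is a Lebesgue density point of the set of recurrent vectors in $W^s(\bv)$.

Take such a $\bv$, and lift it with its local stable manifold to $S\tilde P$. By Lemma \ref{lem:asymptotic} and \eqref{eq:separation}, the lifted recurrent vectors of $W^s(\bv)$ lie in the embedded submanifold $G\bv$ of $S\tilde M$. Hence $E^s(\bv)\subseteq T_{\bv}(G\bv)$.

For $\bw\in S\tilde P$, let $\ev_{\bw}\colon\mathfrak g\to T_{\bw}S\tilde M$ be the infinitesimal action. Isometries commute with the geodesic flow, so $\ev_{\Phi^t\bw}=T\Phi^t\circ\ev_{\bw}$. As $\ev_{\bw}$ is analytic in $\bw$, we may assume that its rank is constant for $\bw\in S\tilde P$ near $\bv$.

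Let $\xi=\ev_{\bv}(Y)$ be an element of $E^s(\bv)$. Choose $t_m\to+\infty$ and $g_m\in\Gamma_P$ such that $\bv_m=g_m^{-1}\Phi^{t_m}\bv\to\bv$. The word length of $g_m$ is $O(t_m)$. For some $a>0$, we have
\[
\big\|\ev_{\bv_m}\big(\Ad(g_m^{-1})Y\big)\big\|=\|T\Phi^{t_m}\xi\|=O(e^{-at_m}).
\]
Since the rank is constant, there are $Y_m\in\ker\ev_{\bv_m}$ with $\|\Ad(g_m^{-1})Y-Y_m\|=O(e^{-at_m})$. The elements $\Ad(g_m)Y_m$ belong to $\ker\ev_{\Phi^{t_m}\bv}=\ker\ev_{\bv}$, and they converge to $Y$ by the assumption on $\Ad$. Thus, $\xi=0$. There are no negative exponents, and as the flow preserves the volume, there are no positive ones either.
\end{proof}

The finite order $N$ in Lemma \ref{lem:ring} turns subexponential growth into a uniform polynomial bound.

\begin{lemma}\label{lem:turan}
Let $\mathcal Z\subseteq SM$ be the closure of the set of those $\bv$ for which $|f(\bv,t)|\leq e^{o(t)}$ as $t\to+\infty$. There is a constant $C$ such that $|f(\bv,t)|\leq Ct^{N-1}$ for all $\bv\in\mathcal Z$ and $t\geq1$.
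\end{lemma}

\begin{proof}
An exponential polynomial of subexponential growth has no exponent with positive real part. By \eqref{eq:stationary}, the exponents of $f(\bv,\cdot)$ are symmetric about $0$, so in the subexponential case they are all imaginary. Tur\'an's lemma, see \cite{Nazarov}, states that a linear combination $y$ of at most $N$ functions $e^{i\omega t}$ with $\omega\in\RR$ satisfies
\[
\max_{[0,T]}|y|\leq(C_0T)^{N-1}\max_{[0,1]}|y|\qquad(T\geq1)
\]
with an absolute constant $C_0$. By perturbing the characteristic roots, the inequality extends to the solutions of equations of order at most $N$ with multiple imaginary roots. Since $f$ is bounded on $SM\times[0,1]$, we get the required estimate on a dense subset of $\mathcal Z$, and by continuity on all of $\mathcal Z$.
\end{proof}

Denote by $n_T(p,q)$ the number of geodesics of length at most $T$ from $p$ to $q$.

\begin{theorem}\label{thm:elliptic}
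A closed simply connected $n$-dimensional D'Atri space $M$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\int_Mn_T(p,q)\id q=O(T^{N-1})$ uniformly in $p$, and the geodesic flow has zero topological entropy.
\item The Betti numbers of the based loop space of $M$ over any field grow at most polynomially.
\item $M$ is rationally elliptic. In particular, $\chi(M)\geq0$ and $\dim H^*(M;\mathbb Q)\leq2^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:exponents} with $P=M$, the Jacobi fields grow subexponentially along almost every geodesic. So $\mathcal Z=SM$ in Lemma \ref{lem:turan}, and the area formula gives
\[
\int_Mn_T(p,q)\id q=\int_{SM\cap T_pM}\int_0^T\frac{|f(\bv,t)|}{t}\id t\id\bv=O(T^{N-1}).
\]
By R.~Ma\~n\'e \cite{Mane}, the topological entropy is the exponential growth rate of $\int_{M\times M}n_T$, which proves (i).

By a theorem of M.~Gromov, see \cite[Ch.~5]{Paternain}, there is a $c>0$ such that the sum of the first $m$ Betti numbers of the loop space is at most $n_{cm}(p,q)$ whenever $p$ and $q$ are not conjugate. Integration over $q$ gives (ii). For a rationally hyperbolic manifold, these sums grow exponentially over $\mathbb Q$. Thus, $M$ is rationally elliptic, and the two inequalities are standard consequences \cite[\S\S32--33]{FHT}.
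\end{proof}

\section{Aspherical D'Atri spaces and local symmetry}

We keep the notations $\mathfrak s$ and $\psi$ of Corollary \ref{cor:group}. The following lemma does not use the D'Atri condition.

\begin{lemma}\label{lem:central}
Let $M$ be a closed aspherical Riemannian manifold, and let $a$ be a central element of $\Gamma$. Then $\Ad a$ is the identity on $\mathfrak s$, and all eigenvalues of $\Ad a$ on $\mathfrak g$ have modulus $1$.
\end{lemma}

\begin{proof}
The displacement function of $a$ is $\Gamma$-invariant, hence bounded. So the conjugacy class of $a$ in $G$ is relatively compact. If $Y\in\mathfrak g$ and $\ad Y$ is nilpotent, then $e^{s\ad Y}\Ad(a)e^{-s\ad Y}$ is a bounded polynomial in $s$, therefore constant. This means that
\begin{equation}\label{eq:ad}
\ad\big(\Ad(a)Y\big)=\ad Y.
\end{equation}
The algebra $\mathfrak s$ is generated by such elements $Y$. Hence $\Ad(a)Y-Y$ is central in $\mathfrak g$ for all $Y\in\mathfrak s$, and $\Ad a$ is the identity on $[\mathfrak s,\mathfrak s]=\mathfrak s$.

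Let $\mathfrak u$ be the space of those $Y$ for which $\Ad(a)^mY\to0$ as $m\to+\infty$. For $Y\in\mathfrak u$, the operator $\ad Y$ has conjugates tending to $0$, so it is nilpotent, and iterating \eqref{eq:ad} gives $\ad Y=0$. Consequently,
\[
\exp\big(s(Y-\Ad(a)Y)\big)=\exp(sY)\,a\exp(-sY)\,a^{-1}
\]
stays in a compact set. As $1-\Ad a$ is invertible on $\mathfrak u$, the group $\exp\mathfrak u$ lies in the maximal torus $\mathbb T$ of the center of $G^0$.

The elements of order at most $2$ in $\mathbb T$ form a finite $2$-group, which is normal in $G$. By Smith theory \cite[Ch.~III]{Bredon}, its fixed point set in the contractible manifold $\tilde M$ is a non-empty $\ZZ_2$-acyclic submanifold. This submanifold is $\Gamma$-invariant, and its quotient by $\Gamma$ has the same $\ZZ_2$-homology as $M$. It must therefore have dimension $n$. Hence $\mathbb T$ is trivial and $\mathfrak u=0$. The same argument applies to $a^{-1}$.
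\end{proof}

We are ready for the main result of the paper.

\begin{theorem}\label{thm:aspherical}
For a closed aspherical D'Atri space $M$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is locally symmetric.
\item $M$ is homotopy equivalent to a closed Riemannian manifold of nonpositive sectional curvature.
\item The group $\pi_1(M)$ has a subgroup of finite index of the form $\ZZ^k\times\Gamma'$, where $k\geq0$ and $\Gamma'$ has no non-trivial abelian normal subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
A contractible symmetric space has nonpositive curvature, so (i) implies (ii). The implication (ii)$\Longrightarrow$(iii) is a theorem of P.~Eberlein \cite{Eberlein}. Assume (iii). Passing to a finite cover, we may suppose that $\Gamma=A\times\Gamma'$ with $A=\ZZ^k$.

\smallskip
\emph{Step 1: the lattice.}
The group $\Gamma'\cap\ker\psi$ is torsion-free, normal in $\Gamma'$, and virtually solvable by Corollary \ref{cor:group}. If it were non-trivial, the last non-trivial term of the derived series of its largest solvable normal subgroup would be an abelian normal subgroup of $\Gamma'$. So $\psi$ is injective on $\Gamma'$. Furthermore, $\psi(A)$ is trivial by Lemma \ref{lem:central}. Let $X=X_1\times\dots\times X_l$ be the symmetric space of noncompact type associated with $\mathfrak s$, decomposed into irreducible factors. (It is a point if $\mathfrak s=0$.) By Corollary \ref{cor:group}, $\Gamma'$ acts on $X$ through $\psi$ freely, properly, and cocompactly.

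\smallskip
\emph{Step 2: $\tilde M$ is a warped product.}
Let $G_{\mathfrak s}\subseteq G$ be the connected Lie subgroup with Lie algebra $\mathfrak s$, and let $H$ be the closure of the group generated by $G_{\mathfrak s}$ and $\Gamma$. Then $\Gamma$ is a cocompact lattice in $H$, and $A$ is central in $H$ by Lemma \ref{lem:central}.

Choose a smooth map $h\colon\tilde M\to\RR^k$ which is equivariant for the projection $\Gamma\to A=\ZZ^k$. The average of the forms $g^*\mathrm dh$ with respect to the invariant probability measure of $\Gamma\backslash H$ is closed and $H$-invariant. A primitive $\bar h$ of it satisfies $\bar h(gx)=\bar h(x)+\tau(g)$ for a continuous homomorphism $\tau\colon H\to\RR^k$. For $a\in A$ and $g\in H$, we have $h(gax)-h(gx)=a$, so $\tau(a)=a$. Since $\mathfrak s$ is semisimple, $\tau$ vanishes on $G_{\mathfrak s}$.

Fix $o\in X$ and a compactly supported smooth function $\eta\geq0$ on $\tilde M$ which is positive on a fundamental domain of $\Gamma$. Let $\pi(x)\in X$ be the center of mass of the image of the measure $\eta(g^{-1}x)\id g$ on $H$ under the map $g\mapsto\psi(g)o$, where $\mathrm dg$ is a Haar measure. The map $\pi\colon\tilde M\to X$ is smooth and $H$-equivariant.

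The map $(\pi,\bar h)\colon\tilde M\to X\times\RR^k$ is $H$-equivariant, and $\Gamma$ acts on its target freely, properly, and cocompactly. It induces a homotopy equivalence of closed aspherical manifolds. Hence $n=\dim X+k$, the map is surjective, and by Sard's theorem it is a local diffeomorphism somewhere. Near such a point, the $G_{\mathfrak s}$-orbits have dimension $\dim X$. As Killing fields are analytic, all $G_{\mathfrak s}$-orbits have dimension at most $\dim X$.

Let $K\subseteq G_{\mathfrak s}$ be the stabilizer of $o$. It is connected, and $o$ is its only fixed point in $X$. The stabilizer in $G_{\mathfrak s}$ of a point of $F=\pi^{-1}(o)$ is contained in $K$ and has dimension at least $\dim K$, so it equals $K$. Thus, $F$ is the fixed point set of $K$, it is totally geodesic, and $(gK,y)\mapsto gy$ is a diffeomorphism $X\times F\to\tilde M$. In particular, $F$ is contractible and $k$-dimensional. The group $K$ acts trivially on $T_yF$, while the spaces $T_oX_i$ are pairwise inequivalent non-trivial irreducible representations of $K$. The metric of $\tilde M$ therefore has the form
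\[
g_F+\sum_{i=1}^lw_i^2\,g_{X_i}
\]
with positive functions $w_i$ on $F$. The stabilizer of $F$ in $\Gamma$ is $A$. The functions $w_i$ are $A$-invariant, and $P=A\backslash F$ is a closed totally geodesic submanifold of $M$, namely a fiber of $M\to\psi(\Gamma)\backslash X$. If $k=0$, we are done, so let $k\geq1$.

\smallskip
\emph{Step 3: the density grows polynomially along $F$.}
For $\bv\in SF$, write $w_i(t)=w_i(\gamma_{\bv}(t))$ and $n_i=\dim X_i$. The Jacobi operator along $\gamma_{\bv}$ is the direct sum of the Jacobi operator of $F$ and the scalar operators $-w_i''/w_i$ in the directions of the $X_i$. With $J^F_{\bv}$ computed in $F$, equation \eqref{eq:stationary} becomes
\begin{equation}\label{eq:product}
f(\bv,t-s)=\det J^F_{\bv}(s,t)\prod_{i=1}^l\Big(w_i(s)w_i(t)\int_s^tw_i^{-2}\Big)^{n_i}.
\end{equation}
By Lemma \ref{lem:central}, the powers of $\Ad a$ and of its inverse grow polynomially for each generator $a$ of the abelian group $A$. Hence Lemma \ref{lem:exponents} applies to $P$, and $\det J^F_{\bv}(0,t)$ grows subexponentially for almost every $\bv\in SF$. The functions $w_i^{\pm1}$ are bounded, so \eqref{eq:product} and Lemma \ref{lem:turan} give
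\begin{equation}\label{eq:polynomial}
|f(\bv,t)|\leq Ct^{N-1}\qquad\text{for all }\bv\in SF\text{ and }t\geq1.
\end{equation}

\smallskip
\emph{Step 4: $F$ is flat.}
Regard functions on $F$ as $G_{\mathfrak s}$-invariant functions on $\tilde M$. The Laplacian of $\tilde M$ acts on them as $\Delta=W^{-1}\operatorname{div}_F(W\nabla\,\cdot\,)$, where $W=\prod_iw_i^{n_i}$. By the Fredholm alternative on $P$, for each homomorphism $\beta\colon A\to\RR$ there is a smooth function $h_\beta$ on $F$ such that
\[
\Delta h_\beta=0,\qquad h_\beta(ay)=h_\beta(y)+\beta(a)\quad(a\in A).
\]
It is unique up to an additive constant, so $\nabla h_\beta$ is linear in $\beta$. We claim that $\|\nabla h_\beta\|$ is constant.

Let $\beta\neq0$. Apply the weak KAM theorem of A.~Fathi \cite{Fathi} to the Lagrangian $\frac12\|\bv\|^2-\mathrm dh_\beta(\bv)$ on $P$. It provides a number $\alpha>0$ and an $\alpha$-Lipschitz function $u$ on $F$ with two properties: $u-h_\beta$ is $A$-invariant, and every $y\in F$ is the starting point of a unit speed geodesic $\gamma_{\bv}$ of $F$ with
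\[
u(\gamma_{\bv}(t))=u(y)-\alpha t\qquad(t\geq0).
\]
The function $u$ is $\alpha$-Lipschitz on $\tilde M$ too, so $\gamma_{\bv}|_{[0,\infty)}$ is a minimizing ray in $\tilde M$. For $T>0$, the function
\[
u_T=u(\gamma_{\bv}(T))+\alpha\,d(\gamma_{\bv}(T),\cdot\,)
\]
is smooth near $y$, and it satisfies $u_T\geq u$ and $u_T(y)=u(y)$. Since $\theta$ is even and invariant under the geodesic flow, the density of the volume in polar coordinates centered at $\gamma_{\bv}(T)$, at distance $r$ in the direction of $y$, is $r^{n-1}\theta(-r\Phi^T\bv)=f(\bv,r)/r$. Hence
\[
\Delta u_T(y)=\alpha\,\frac{\partial}{\partial T}\log\frac{f(\bv,T)}{T}.
\]
By \eqref{eq:polynomial}, the lower limit of the right hand side as $T\to\infty$ is at most $0$. So $\Delta u\leq0$ in the barrier sense at the points of $F$, and by $G_{\mathfrak s}$-invariance everywhere on $\tilde M$. The function $u-h_\beta$ attains its minimum, hence it is constant by the maximum principle of E.~Calabi \cite{Calabi}. This shows that $\|\nabla h_\beta\|\equiv\alpha$.

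By polarization, $\langle\nabla h_\beta,\nabla h_{\beta'}\rangle$ is constant on $F$, and it defines a positive definite form on the $k$-dimensional space of homomorphisms $\beta$. The functions $h_\beta$ belonging to an orthonormal basis give a local isometry $F\to\RR^k$, which is an isometry as $F$ is complete. The group $A$ acts by translations in these coordinates, so $P$ is a flat torus. The equations $\Delta h_\beta=0$ now say that $W$ is constant.

\smallskip
\emph{Step 5: the warping functions are constant.}
Let $\bv\in SF$ project to the initial vector of a closed geodesic of length $\ell$ in $P$. We can write
\[
\int_s^tw_i^{-2}=\kappa_i\big(t-s+\zeta_i(t)-\zeta_i(s)\big)
\]
with constants $\kappa_i>0$ and $\ell$-periodic functions $\zeta_i$. We know that $\det J^F_{\bv}(s,t)=(t-s)^k$ and that $W$ is constant. Fix $r\in\RR$, and substitute $t=s+r+m\ell$ with $m\in\ZZ$ into \eqref{eq:product}. It follows that the values of the polynomial
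\[
z\longmapsto\prod_{i=1}^l\big(z+\zeta_i(s+r)-\zeta_i(s)\big)^{n_i}
\]
at the infinitely many points $z=r+m\ell\neq0$ do not depend on $s$. Then neither do its roots. The continuous function $s\mapsto\zeta_i(s+r)-\zeta_i(s)$ takes finitely many values and has zero mean over a period, so it vanishes. As $r$ was arbitrary, $\zeta_i$ is constant, and $w_i$ is constant along $\gamma_{\bv}$.

The initial vectors of closed geodesics are dense in the unit sphere bundle of a flat torus. Hence each $w_i$ is constant on $F$, and $\tilde M$ is the Riemannian product of $\RR^k$ and the suitably scaled symmetric spaces $X_i$.
\end{proof}

\begin{corollary}
A closed aspherical D'Atri space with non-zero Euler characteristic is locally symmetric.
\end{corollary}

\begin{proof}
By a theorem of S.~Rosset \cite{Rosset}, its fundamental group has no non-trivial abelian normal subgroup.
\end{proof}

\end{document}
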